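\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\FPL}{\operatorname{FPL}}
\newcommand{\nest}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Formulae of Zuber type for fully packed loop configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caselli and Krattenthaler proved two formulae, conjectured by Zuber, for the
number of fully packed loop configurations whose matching consists of three
bundles of nested arches, one of which encloses a particular matching with two
or three arches. We obtain a formula for three bundles enclosing three
arbitrary matchings. It is the product of MacMahon's box formula and a rational
function, whose leading term and exact denominator are determined. We then
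classify all families of matchings with independently varying bundles which are
counted by a product of factorials and hyperfactorials times a rational
function. The proofs are based on the Razumov--Stroganov correspondence and on
Schur function expansions.
\end{abstract}

\maketitle

\section{Introduction}

Consider the square grid with $n\times n$ vertices, together with the $4n$
external links leaving its border. A {\it fully packed loop configuration} (FPL
configuration) is a set of edges which meets each vertex exactly twice and
contains every second external link. Its paths join these $2n$ links in pairs,
and thus define a non-crossing matching. We write $\FPL(\pi)$ for the number of
configurations with matching $\pi$. By a theorem of Wieland \cite{Wie}, this
number does not change when $\pi$ is rotated.

Several formulae for $\FPL(\pi)$ were conjectured by Zuber \cite{Zub}. If $\pi$
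consists of three {\it bundles} of $a$, $b$ and $c$ nested arches, then
$\FPL(\pi)$ is MacMahon's number $h(a,b,c)$ of plane partitions in a box, as
was shown by Di~Francesco, Zinn-Justin and Zuber \cite{DZZ1}. In Zuber's
Conjectures~4 and~5, the two or three innermost arches of one bundle are
rearranged, and the answer is a product of factorials and hyperfactorials times
a polynomial. These two conjectures were proved by Caselli and Krattenthaler
\cite[Theorems~3.2 and~4.2]{CK}. Subsequent work took two directions. For four
and five bundles there are determinantal formulae, whose order grows with the
bundles \cite{DZ,DZZ2}. If only one bundle varies, while the rest of the
matching is arbitrary but fixed, then the count is a polynomial. This was
proved in part by Caselli, Krattenthaler, Lass and Nadeau \cite{CKLN} and in
full by Aigner \cite{Aig}; see also \cite{FN,FZ}.

In this paper we find out how far formulae like those of \cite{CK} extend.
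First we insert arbitrary fixed matchings into all three bundles. If $a,b,c$
are the total numbers of arches in the three parts, then
\[
\FPL(\pi)=h(a,b,c)\,\frac{P(a,b,c)}{D_1(a+b)\,D_2(b+c)\,D_3(c+a)},
\]
where $P$ is a polynomial and the $D_g$ are explicit products of linear
factors. This holds for all bundle sizes, including zero.
Theorem~\ref{three} gives the fraction as a sum of determinants, whose number
and orders do not depend on $a,b,c$, and it gives the leading term as a
product. By Theorem~\ref{lowest}, the fraction is always in lowest terms.

Next we take any matching, and replace any set of its arches by bundles of
independently varying sizes. Theorem~\ref{class} says that the resulting family
has a formula of Zuber's kind if and only if, for any two of these arches, one
of the two stretches of the boundary between them contains no complete arch.
Besides the three-bundle families, this leaves just one further class, which is
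treated in Theorem~\ref{oneside}. The classification does not address families
in which the sizes of different bundles are tied to each other.

Unlike the proofs in \cite{CK}, ours are not bijective. They rest on the
Razumov--Stroganov correspondence, proved by Cantini and Sportiello \cite{CS},
by which $\FPL(\pi)$ is a value of a polynomial $\Psi_\pi$ introduced by
Di~Francesco and Zinn-Justin \cite{DZJ1,DZJ2}. As in \cite{Aig}, the inserted
matchings are produced by divided differences. For three plain bundles,
$\Psi_\pi$ was computed by Zinn-Justin \cite{ZJ}. What we need in addition is
its full Taylor expansion, with explicit dependence on the three sizes.

Section~\ref{prel} contains the notation, the known results that we use, and a
lemma on inserting matchings. Three bundles are the subject of
Sections~\ref{sthree} and~\ref{slowest}. The second class of families is
counted in Section~\ref{soneside}, and the classification is proved in
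Section~\ref{sclass}.

\section{Preliminaries}\label{prel}

For partitions and Schur functions we follow \cite{Mac}. We write $H_\la$ for
the product of the hook lengths of $\la$, and
\[
(x)_k=x(x+1)\cdots(x+k-1),\qquad (x)_\la=\prod_{(i,j)\in\la}(x+j-i).
\]
Thus $s_\la(1^N)=(N)_\la/H_\la$, and
$\exp(\theta s_1)=\sum_\la\theta^{|\la|}s_\la/H_\la$. For two sets of variables
$u,v$ we have
\begin{equation}\label{diff}
s_\nu[v-u]=\sum_{\mu,\rho}(-1)^{|\rho|}c^\nu_{\mu,\rho}\,s_\mu(v)\,s_{\rho'}(u),
\end{equation}
where the $c^\nu_{\mu,\rho}$ are the Littlewood--Richardson coefficients.
Define the partition $\mu\oplus\rho$ by
\[
(\mu\oplus\rho)_r=\min_{i+j=r+1}(\mu_i+\rho_j).
\]
Weyl's inequalities (see \cite{Ful}) say that $c^\nu_{\mu,\rho}\ne0$ implies
$\nu\subseteq\mu\oplus\rho$.

A {\it matching of size} $k\ge0$ is a non-crossing perfect matching of
$1,\dots,2k$. We identify it with its word of {\it openings} ``(\,'' and
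{\it closings} ``\,)''. Juxtaposition means concatenation, and $\nest Xp$ is
the matching $X$ surrounded by $p$ nested arches. In particular, $\nest{\,}k$
is a bundle of $k$ arches. The {\it size} of an arch $\{i<j\}$ is $(j-i+1)/2$.
The {\it gap} $i$ lies between the points $i$ and $i+1$. It is a {\it peak} if
these are an opening followed by a closing, and a {\it valley} if they are a
closing followed by an opening.

Let $\mathbf a(X)=(a_1<\dots<a_k)$ be the positions of the openings of $X$, and
let $\la(X)$ be the partition with parts $a_l-l$. Its cells correspond to the
pairs consisting of a closing $i$ and an opening $j>i$, the hook length being
$j-i$. Turning a valley $v$ into a peak removes a corner cell of content $v-k$.
We call the resulting partition $\la(X)^v$, and we write $o(v)$ for the number
of openings to the left of $v$.

Let $G$ be the Barnes function, so that $G(z+1)=\Gamma(z)G(z)$, and
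$G(n+1)=1!\,2!\cdots(n-1)!$ is the hyperfactorial.

\begin{thm}[\cite{DZZ1}]\label{mac}
For $a,b,c\ge0$, the number $\FPL(\nest{\,}a\nest{\,}b\nest{\,}c)$ equals
\[
h(a,b,c)=\frac{G(a+1)\,G(b+1)\,G(c+1)\,G(a+b+c+1)}
{G(a+b+1)\,G(b+c+1)\,G(c+a+1)}.
\]
\end{thm}

We now recall the polynomials $\Psi_\pi$. Let $\om$ be a parameter, and put
\[
\tau=-\om-\om^{-1},\qquad \ka(x,y)=1+\tau y+xy,\qquad
U_j=\frac{\om^{j+1}-\om^{-j-1}}{\om-\om^{-1}}.
\]
In the literature $\om$ is called $q$, and the variables are
$z_i=(1-\om^{-1}x_i)/(1-\om x_i)$. The translation rests on the fact that
$z_i-z_j$ and $\om z_i-\om^{-1}z_j$ are equal to $x_i-x_j$ and $\ka(x_i,x_j)$,
respectively, times $(\om-\om^{-1})/((1-\om x_i)(1-\om x_j))$. Let
$\partial_if=(f-f|_{x_i\leftrightarrow x_{i+1}})/(x_i-x_{i+1})$. Let $e_i\pi$
be the matching obtained from $\pi$ by joining $i$ to $i+1$, and their former
partners to each other.

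The next theorem is taken from \cite{DZJ1}, \cite{Pas} and
\cite[Sec.~3 and App.~A]{DZJ2}; see also \cite[Sec.~3]{FZ}. The connection with
FPL configurations in (3) is the theorem of \cite{CS}.

\begin{thm}\label{qkz}
There are polynomials $\Psi_\pi$ in $x_1,\dots,x_{2n}$ and $\tau$, indexed by
the matchings of size $n$, with the following properties.
\begin{enumerate}
\item $\Psi_{\nest{\,}n}=\prod_{i<j\le n}\ka(x_i,x_j)\prod_{n<i<j}\ka(x_i,x_j)$.
\item If none of the gaps $i,\dots,j-1$ is a peak of $\pi$, then $\Psi_\pi$ is
$\prod_{i\le l<m\le j}\ka(x_l,x_m)$ times a polynomial symmetric in
$x_i,\dots,x_j$. If $i$ is a peak, then
\[
\ka(x_i,x_{i+1})\,\partial_i\Psi_\pi=\sum_{\pi'\ne\pi,\ e_i\pi'=\pi}\Psi_{\pi'}.
\]
\item For $\tau=1$, $\Psi_\pi$ is unchanged by a simultaneous rotation of the
matching and the variables, and $\Psi_\pi(0,\dots,0)=\FPL(\pi)$.
\item For generic $\om$, the functions $\Psi_\pi\prod_i(1-\om x_i)^{1-n}$ form
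a basis of the space of homogeneous polynomials of degree $n(n-1)$ in the $z_i$
which vanish whenever $z_k=\om^2z_j=\om^4z_i$ with $i<j<k$. Let $z(\pi')$ be
the point with coordinates $\om^{-1}$ at the openings of $\pi'$ and $\om$ at
its closings. The basis element indexed by $\pi$ is non-zero at $z(\pi')$ if
and only if $\pi=\pi'$.
\item For $\mathbf a=(a_1,\dots,a_n)$ with $1\le a_1\le\dots\le a_n<2n$,
\begin{equation}\label{int}
\prod_{i<j}\ka(x_i,x_j)\oint
\frac{\prod_{l<m}(w_m-w_l)\,\ka(w_l,w_m)}
{\prod_l\big(\prod_{i\le a_l}(w_l-x_i)\prod_{i>a_l}\ka(w_l,x_i)\big)}
\prod_l\frac{dw_l}{2\pi\mathrm i}
=\sum_\pi C_{\mathbf a,\pi}\Psi_\pi,
\end{equation}
where the contours enclose the $x_i$ and no other poles, and
\[
C_{\mathbf a,\pi}=\prod_{\{i<j\}\in\pi}U_{\#\{l\,:\,i\le a_l<j\}-(j-i+1)/2}.
\]
\end{enumerate}
\end{thm}

Unless stated otherwise, we take $\om=e^{2\pi\mathrm i/3}$, so that $\tau=1$.
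Let $C$ be the matrix with entries $C_{Y,X}=C_{\mathbf a(Y),X}$, where $X$ and
$Y$ have size $k$. By \cite[Lemmas~2--4]{FZ}, $C$ is unitriangular: a non-zero
off-diagonal entry requires $\la(X)\subset\la(Y)$ and
$|\la(X)|\le|\la(Y)|-2$. Moreover $C_{\nest Yp,\nest Xp}=C_{Y,X}$. For a
symmetric power series $f$ in $u=(u_1,\dots,u_k)$ we define
\begin{equation}\label{Lambda}
\Lambda_X(f)=\sum_Y(C^{-1})_{X,Y}\,
\Big[\prod_lu_l^{a_l(Y)-1}\Big]\ f(u)\prod_{l<m}(u_m-u_l)(1+u_m+u_lu_m),
\end{equation}
where the square brackets denote extraction of a coefficient.

The functional $\Lambda_X$ is implicit in \cite[Sec.~4]{FZ}, where it computes
$\Psi_{\nest Xp}(0)$. We show that it inserts $X$ into any surroundings.
Suppose that the word $\pi$ carries matchings $X_1,\dots,X_r$ on disjoint
intervals, which we call {\it windows}. Let $\pi_0$ be obtained by replacing
each $X_g$ by the bundle of the same size $k_g$. Divide $\Psi_{\pi_0}$ by all
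$\ka(x_i,x_j)$ with $i<j$ in the same half of the same window, and set the
variables outside the windows to zero. By Theorem~\ref{qkz}(2), the result $F$
is a polynomial which is symmetric in each half of each window. Write it, in
any way, as a power series in the power sums of these halves. Denote the
variables in the left half of the $g$-th window by $u^g$, and replace each
power sum of the right half by minus the same power sum of $u^g$. Call the
result $\widetilde F$.

\begin{lem}\label{local}
We have $\FPL(\pi)=\Lambda_{X_1}\cdots\Lambda_{X_r}(\widetilde F)$, where
$\Lambda_{X_g}$ acts on $u^g$. Furthermore,
\begin{equation}\label{values}
\Lambda_X(s_\rho)=0\ \text{ if }\rho\not\subseteq\la(X),\qquad
\Lambda_X(s_{\la(X)})=1,\qquad \Lambda_X(s_{\la(X)^v})=o(v).
\end{equation}
\end{lem}

\begin{proof}
Consider first a single window. Call its variables $x_1,\dots,x_{2k}$, and
leave the outside variables arbitrary. Let $\pi(X)$ be the matching with $X$ in
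the window. For a partition $\rho\subseteq(k^k)$, let $\partial_\rho$ be the
composition of the operators $\partial_{k+j-i}$, $(i,j)\in\rho$, applied row by
row starting from the cell $(1,1)$. This is the divided difference of a
Grassmannian permutation, and we use two standard facts \cite{MacS}. First, if
$F$ is symmetric in both halves, then $\partial_i\partial_\rho F$ equals
$\partial_{\rho^+}F$ when $\rho^+$ is a partition obtained from $\rho$ by
adding a cell of content $i-k$, and it is zero when there is no such partition.
Second, $\partial_\rho s_\eta(x_1,\dots,x_k)$ has constant term
$\delta_{\rho,\eta}$.

We claim that
\begin{equation}\label{op}
\Psi_{\pi(X)}=\sum_{\rho\subseteq\la(X)}d_{X,\rho}\,\partial_\rho F,
\qquad d_{X,\la(X)}(0)=1,
\end{equation}
with polynomials $d_{X,\rho}(x_1,\dots,x_{2k})$ that do not depend on the
letters outside the window. This is clear for $X=\nest{\,}k$. Otherwise $X$ has
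a valley $i$, between arches $\{\alpha,i\}$ and $\{i+1,\beta\}$. Let
$X'=e_iX$, so that $\la(X')=\la(X)^i$. The other preimages of $\pi(X')$ under
$e_i$ arise by reconnecting $\{i,i+1\}$ with an arch bounding the same region.
The arch $\{\alpha,\beta\}$ gives $\pi(X)$. Any other such arch lies under
$\{\alpha,\beta\}$, and it gives a matching $\pi(X'')$ in which an opening has
moved to the left, so that $\la(X'')\subset\la(X')$. Hence
\[
\Psi_{\pi(X)}=\ka(x_i,x_{i+1})\,\partial_i\Psi_{\pi(X')}-\sum_{X''}\Psi_{\pi(X'')},
\]
and \eqref{op} follows by induction from the Leibniz rule and the first fact.

Now set the variables of the window to zero. The functional
$f\mapsto(\partial_\rho f)(0)$ kills all multiples of the power sums of the
whole window. By the second fact, $(\partial_\rho F)(0)$ is therefore the
coefficient of $s_\rho(u)$ in $\widetilde F$. The operators \eqref{op} of
different windows commute. Thus the formula for $\FPL(\pi)$, and the first two
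assertions in \eqref{values}, will follow once we show that
$d_{X,\rho}(0)=\Lambda_X(s_\rho)$ for all $\rho$ with at most $k$ parts. Here
$d_{X,\rho}=0$ for $\rho\not\subseteq\la(X)$.

To this end take $\pi(X)=\nest Xp$, with variables $y_1,\dots,y_p$ to the left
of the window and zeros to the right. Up to the factor
$\prod_{i<j}\ka(y_i,y_j)$, Theorem~\ref{qkz}(1) gives
\[
\widetilde F=\prod_{j,l}\big(1+(1+y_j)u_l\big)
=\sum_\rho s_{\rho'}(1+y_1,\dots,1+y_p)\,s_\rho(u).
\]
On the other hand, use \eqref{int} with $\mathbf a=\mathbf a(\nest Yp)$, take
the residues at $w_1=y_1,\dots,w_p=y_p$, and invert $C$. Up to the same factor,
this gives $\Psi_{\pi(X)}=\Lambda_X(\widetilde F)$ when the variables of the
window are zero. Since $p$ is arbitrary, we may compare the coefficients of
$s_{\rho'}(1+y_1,\dots,1+y_p)$.

Finally let $\rho=\la(X)^v$. For degree reasons, and by the properties of $C$,
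only $Y=X$ contributes to \eqref{Lambda}, and only the linear part
$\sum_m(m-1)u_m$ of $\prod_{l<m}(1+u_m+u_lu_m)$ matters. Since
$s_\rho(u)\prod_{l<m}(u_m-u_l)$ is an alternant, the result is $m-1$, where the
opening following $v$ is the $m$-th one.
\end{proof}

\section{Proof of the formula for three bundles}\label{sthree}

Fix matchings $X_1,X_2,X_3$ of sizes $k_1,k_2,k_3$, and let $\la^g=\la(X_g)$.
In this section we count the configurations with matching
\[
\pi=\nest{X_1}{p_1}\nest{X_2}{p_2}\nest{X_3}{p_3},\qquad p_1,p_2,p_3\ge0.
\]
The index $g$ is read modulo $3$. We put
\[
n_g=k_g+p_g,\qquad n=n_1+n_2+n_3,\qquad m_g=n_g+n_{g+1},\qquad
\delta^g=\la^{g+1}\oplus(\la^g)'.
\]
The centres of the three bundles of
$\pi_0=\nest{\,}{n_1}\nest{\,}{n_2}\nest{\,}{n_3}$ cut the $2n$ points into
three {\it groups}. Group $g$ runs from the $g$-th centre to the next one, and
it carries $m_g$ variables $x^g=(x^g_1,\dots,x^g_{m_g})$.

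Let $B_{i,j}(x)$ be the product of the $i+j$ factors $x+t$ with $-j\le t\le i$
and $t\ne i-j$. For $i,j\ge0$ and $(a,b,c)=(n_g,n_{g+1},n_{g+2})$, define
\begin{align*}
M^{g,g}_{i,j}&=\frac{(c-i)_{i+j+1}\,(b-j)_{i+j+1}}
{i!\,j!\,(i+j+1)\,(a+b-j)_{i+j+1}},\\
M^{g+1,g}_{i,j}&=\frac{(a-i)_{i+1}\,(c+1)_j}{i!\,j!\,(a+b-j)_j}
\sum_{l=0}^i(-1)^l\binom il\frac{B_{l,j}(b)}{(b+c)_{l+1}},\\
M^{g,g+1}_{i,j}&=-\frac{(c-i)_{i+1}\,(a+1)_j}{i!\,j!\,(a+b)_{i+1}}
\sum_{l=0}^j(-1)^l\binom jl\frac{B_{i,l}(b)}{(b+c-l)_l}.
\end{align*}
For a triple $\nu=(\nu^1,\nu^2,\nu^3)$ of partitions, let
\[
V_\nu=\det\big(M^{g,g'}_{i,j}\big).
\]
Here the rows are indexed by the pairs $(g,i)$, where $i$ is an arm in the
Frobenius notation of $\nu^g$, and the columns by the pairs $(g',j)$, where $j$
is a leg of $\nu^{g'}$. Both are ordered by the first entry, and then
decreasingly by the second. The empty determinant is $1$.

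\begin{lem}\label{taylor}
Summing over the triples in which $\nu^g$ has at most $m_g$ parts, we have
\[
\Psi_{\pi_0}=h(n_1,n_2,n_3)\prod_g\prod_{i<j}\ka(x^g_i,x^g_j)\cdot
\sum_\nu V_\nu\prod_gs_{\nu^g}(x^g).
\]
\end{lem}

\begin{proof}
We first write $\Psi_{\pi_0}$ as a determinant; this is a variant of the result
of \cite{ZJ}. Rotate $\pi_0$ so that the groups $1,2,3$ appear in this order.
It is then the only matching without peaks inside the groups.

Let $\om$ be generic. Consider the $2n$-dimensional space of triples
$(f_1,f_2,f_3)$ of polynomials of degree less than $n$ with $f_1+f_2+f_3=0$. To
a point $i$ in group $g$ attach the linear functional $f_g(\om^{-2g}z_i)$, and
let $D$ be the determinant of these $2n$ functionals. Then
\[
D^*=D\prod\frac{\om z_i-\om^{-1}z_j}{z_i-z_j},
\]
with the product over all $i<j$ in a common group, is a homogeneous polynomial
of degree $n(n-1)$. Let $z_k=\om^2z_j=\om^4z_i$ with $i<j<k$. If $j$ shares a
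group with $i$ or $k$, then a factor of the product vanishes. Otherwise the
functionals of $i,j,k$ add up to zero. In both cases $D^*=0$. Moreover $D^*$
vanishes at $z(\pi')$ whenever $\pi'$ has a peak inside a group. By
Theorem~\ref{qkz}(4), $D^*\prod_i(1-\om x_i)^{n-1}$ and $\Psi_{\pi_0}$ are
linearly dependent. By continuity this remains true for
$\om=e^{2\pi\mathrm i/3}$, to which we now return.

Take coordinates $\xi_1,\xi_2,\xi_3$ with $\xi_1+\xi_2+\xi_3=0$, put
$\eta_\pm=\sum_g\om^{\pm g}\xi_g$, and identify a polynomial $f$ with the
binary form $\eta_+^{n-1}f(-\eta_-/\eta_+)$. Let $P_g(x)$ be the point
$(\xi_g,\xi_{g+1},\xi_{g+2})=(x,1,-1-x)$. At this point
$\eta_\pm=\pm\om^{\pm g}(\om-\om^{-1})(1-\om^{\pm1}x)$. Hence
$D\prod_i(1-\om x_i)^{n-1}$ is a non-zero constant times the determinant of the
functionals $f_g(P_g(x^g_i))$. Let $L_{g,t}$ be the functional given by the
coefficient of $x^t$ in $f_g(P_g(x))$. Let $D_\nu$ be the determinant of the
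functionals $L_{g,\nu^g_r+m_g-r}$, where $g=1,2,3$ and $1\le r\le m_g$. We
shall see that $D_\emptyset\ne0$. The Cauchy--Binet formula and
Theorem~\ref{mac} then give the lemma with $D_\nu/D_\emptyset$ in place of
$V_\nu$.

We construct the basis dual to the $L_{g,t}$, $t<m_g$. Write
$(a,b,c)=(n_1,n_2,n_3)$ and $\epsilon_t=\xi_1^t\xi_2^{n-1-t}$. Let $\ell_t$ be
the Lagrange interpolation polynomials for the $a+c$ nodes
$t=0,\dots,a-1,\,a+b,\dots,n-1$. For $0\le y<n$ put
\[
E^+_y=-\sum_{t=a+b}^{n-1}(-1)^{t-y}\ell_t(y)\,\epsilon_t,\qquad
E^-_y=-\sum_{t=0}^{a-1}(-1)^{t-y}\ell_t(y)\,\epsilon_t.
\]
Then $\xi_1^{m_1}$ divides $E_y^+$, and $\xi_2^{m_2}$ divides $E_y^-$. A form
$\sum_t\alpha_t\epsilon_t$ is divisible by $\xi_3^{m_3}$ if and only if
$\sum_t(-1)^t\alpha_tt^d=0$ for all $d<m_3$. By interpolation,
$\epsilon_y+E_y^++E_y^-$ has this property. Consequently, the vector dual to
$L_{1,m_1-1-j}$ is given by
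\[
(f_1,f_2)=(\epsilon_y+E_y^+,\;E_y^-),\qquad y=a+b-1-j.
\]
By cyclic symmetry all dual vectors exist, so that $D_\emptyset\ne0$. The
vector dual to $L_{2,m_2-1-j}$ can also be written as
\[
(f_1,f_2)=(-1)^{a+j}\sum_{l=0}^j\binom{a+j}{j-l}
\big(E^+_{a+l},\;\epsilon_{a+l}+E^-_{a+l}\big),
\]
because here $f_2\equiv\xi_2^{m_2-1-j}\xi_3^{a+j}$ modulo $\xi_2^{m_2}$.

Let $K^{g,g'}_{i,j}$ be the value of $L_{g,m_g+i}$ on the vector dual to
$L_{g',m_{g'}-1-j}$. We only need it for non-empty groups $g,g'$, and we claim
that
\begin{equation}\label{gauge}
K^{g,g'}_{i,j}=(-1)^j\frac{\gamma_{g'}}{\gamma_g}M^{g,g'}_{i,j},\qquad
\gamma_g=(-1)^{n_g}(m_g-1)!\,n_{g+2}!.
\end{equation}
If $i\ge n_{g+2}$, both sides vanish. Otherwise, the above vectors give
\begin{align*}
K^{1,1}_{i,j}&=(-1)^{i+j}\ell_{a+b+i}(a+b-1-j),\\
K^{2,1}_{i,j}&=(-1)^{a+b+j}\sum_{l=0}^i\binom{a-1-l}{i-l}\ell_{a-1-l}(a+b-1-j),\\
K^{1,2}_{i,j}&=-(-1)^{a+b+i+j}\sum_{l=0}^j(-1)^l\binom{a+j}{j-l}\ell_{a+b+i}(a+l).
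\end{align*}
The product formula for the Lagrange polynomials yields
\begin{align*}
\ell_{a+b+i}(a+b-1-j)&=(-1)^iM^{1,1}_{i,j},\\
\ell_{a-1-l}(a+b-1-j)&=(-1)^l\frac{(a+b-1-j)!\,(c+j)!\,B_{l,j}(b)}
{j!\,l!\,(a-1-l)!\,(b+c+l)!},\\
\ell_{a+b+i}(a+l)&=(-1)^i\frac{(a+l)!\,(b+c-1-l)!\,B_{i,l}(b)}
{i!\,l!\,(c-1-i)!\,(a+b+i)!}.
\end{align*}
Substitution proves \eqref{gauge} in these three cases. The others follow by
cyclic symmetry.

One obtains $D_\nu$ from $D_\emptyset$ by replacing $L_{g,m_g-1-j}$ by
$L_{g,m_g+i}$ for each Frobenius pair $(i\,|\,j)$ of each $\nu^g$, and then
reordering the rows at the cost of a sign $(-1)^j$ for each pair. Thus
$D_\nu/D_\emptyset=\det((-1)^jK^{g,g'}_{i,j})$. The factors $\gamma_g$ cancel,
since a partition has as many arms as legs, and we are left with $V_\nu$.
\end{proof}

The {\it leading term} of a rational function is the quotient of the top
homogeneous parts of its numerator and denominator. Its {\it degree} is the
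degree of this quotient.

\begin{thm}\label{three}
For all $p_1,p_2,p_3\ge0$ we have
\[
\FPL\big(\nest{X_1}{p_1}\nest{X_2}{p_2}\nest{X_3}{p_3}\big)
=h(n_1,n_2,n_3)\,R(n_1,n_2,n_3),
\]
where
\begin{equation}\label{main}
R=\sum_{\nu^g\subseteq\delta^g}V_\nu\cdot
\Lambda_{X_1}\Lambda_{X_2}\Lambda_{X_3}\Bigg(\prod_{g=1}^3
\frac{s_{\nu^g}[u^{g+1}-u^g]\ \prod_{v\in u^{g+1}}(1+v)^{m_g+k_g-k_{g+1}}}
{\prod_{u\in u^g,\ v\in u^{g+1}}(1+v+uv)}\Bigg).
\end{equation}
There is a polynomial $P$, depending only on $X_1,X_2,X_3$, such that
\begin{equation}\label{frac}
R=\frac{P(n_1,n_2,n_3)}
{(n_1+n_2)_{\delta^1}\,(n_2+n_3)_{\delta^2}\,(n_3+n_1)_{\delta^3}},
\end{equation}
and the denominator is positive for all $p_g\ge0$. The leading term of $R$ is
\[
\prod_{g=1}^3\frac{\theta_g^{|\la^g|}}{H_{\la^g}},\qquad\text{where}\quad
\theta_g=n_g+\frac{n_gn_{g+1}}{n_g+n_{g+2}}+\frac{n_gn_{g+2}}{n_g+n_{g+1}}.
\]
\end{thm}

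\begin{proof}
We combine Lemmas~\ref{local} and~\ref{taylor}. Group $g$ consists of the right
half of window $g$, then $p_g+p_{g+1}$ zeros, and then the variables $u^{g+1}$.
Thus $s_{\nu^g}(x^g)$ turns into $s_{\nu^g}[u^{g+1}-u^g]$. We have
$\ka(x,0)=1$ and $\ka(x,v)=(1+v)\big(1+\frac{xv}{1+v}\big)$. Hence the
remaining factors $\ka$ of the group turn into
\begin{equation}\label{cross}
\prod_{v\in u^{g+1}}\bigg((1+v)^{m_g-k_{g+1}}
\prod_{u\in u^g}\Big(1+\frac{uv}{1+v}\Big)^{-1}\bigg).
\end{equation}
This gives \eqref{main}, except for the range of summation. The $s_\rho(u^g)$
with $\rho\not\subseteq\la^g$ span an ideal on which $\Lambda_{X_g}$ vanishes.
By \eqref{diff} and Weyl's inequalities, only the triples with
$\nu^g\subseteq\delta^g$ can therefore contribute. The partition $\delta^g$ has
at most $k_g+k_{g+1}\le m_g$ parts. So all these triples occur in
Lemma~\ref{taylor}, and $(m_g)_{\delta^g}>0$.

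The coefficient of $V_\nu$ in \eqref{main} is a polynomial in $n_1,n_2,n_3$. In
$V_\nu$, multiply row $(g,i)$ by $(m_g)_{i+1}$ and column $(g',j)$ by
$(m_{g'}-j)_j$. All entries become polynomials, and the product of the
multipliers is $\prod_g(m_g)_{\nu^g}$. This proves \eqref{frac}.

Put $\varphi_g=n_{g+1}n_{g+2}/m_g$. The entry $M^{g,g}_{i,j}$ has leading term
$\varphi_g^{i+j+1}/(i!\,j!\,(i+j+1))$, whereas $M^{g,g'}_{i,j}$ has degree at
most $i+j$ for $g\ne g'$. By Giambelli's formula,
$\det\big(1/(i!\,j!\,(i+j+1))\big)=1/H_\mu$ if $i$ and $j$ run over the arms
and legs of $\mu$. So $V_\nu$ has leading term
$\prod_g\varphi_g^{|\nu^g|}/H_{\nu^g}$. It follows that, in the series to which
the functionals are applied, the coefficient of $\prod_gs_{\rho^g}(u^g)$ with
$\rho^g\subseteq\la^g$ has degree at most $\sum_g|\rho^g|$. Its part of this
degree is the corresponding coefficient of
\[
\exp\Big(\sum_g(m_{g-1}+\varphi_{g-1}-\varphi_g)\,s_1(u^g)\Big).
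\]
Since $m_{g-1}+\varphi_{g-1}-\varphi_g=\theta_g$, the last assertion follows
from \eqref{values}.
\end{proof}

For example, let $X_1=()()$, and let $X_2,X_3$ be empty. Then $\Lambda_{X_1}$
adds the coefficients of $1$ and $s_1$, and \eqref{main} becomes
\[
R(a,b,c)=a-1+\frac{ab}{a+c}+\frac{ac}{a+b}.
\]
With $(a,b,c)=(p+1,q,r)$ this is \cite[Theorem~3.2]{CK}. Up to reflection,
\cite[Theorem~4.2]{CK} is the case $X_1=()(())$.

\section{Proof that the denominator is minimal}\label{slowest}

We shall detect all poles of $R$ in a limit in which the determinants
factorise. The limit is expressed in terms of the rational functions
\[
S_{\mu,\rho}(s)=\sum_\nu\frac{c^\nu_{\mu,\rho}}{H_\nu\,(s)_\nu}.
\]
Fix a partition $\mu$ and an integer $e$, and put
\[
\mathcal P=\{\mu_i-i:i\ge1\},\qquad \mathcal Q_\rho=\{j-\rho_j-e-1:j\ge1\}.
\]

\begin{lem}\label{order}
The order of the pole of $S_{\mu,\rho}$ at $s=e$ is
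$|\mathcal P\cap\mathcal Q_\rho|-\max(e,0)$.
\end{lem}

\begin{proof}
Suppose that $\mu$ and $\rho$ have at most $N$ parts, and put
\[
T_{\mu,\rho}(s)=\frac1{H_\mu H_\rho\,(s-N)_\mu(s-N)_\rho}
\prod_{i,j=1}^N\frac{s+1-i-j}{s+1+\mu_i+\rho_j-i-j}.
\]
By telescoping, this does not depend on $N$, and
$T_{\nu,\emptyset}=1/(H_\nu(s)_\nu)$. We use the Schur function case of the
Hua--Kadell integral \cite{Kad}, which is derived as follows. For $s>2N$,
consider the probability density on $[0,1]^N$ proportional to
$\prod_{i<j}(y_i-y_j)^2\prod_iy_i^{s-2N}$. By the bialternant formula and
Cauchy's determinant, the mean of $s_\mu s_\rho$ is
\[
\frac{\det\big(1/(s+1+\mu_i+\rho_j-i-j)\big)}{\det\big(1/(s+1-i-j)\big)}
=(N)_\mu(N)_\rho\,(s-N)_\mu(s-N)_\rho\,T_{\mu,\rho}(s).
\]
Expanding $s_\mu s_\rho$ first, we find that it also equals
$\sum_\nu c^\nu_{\mu,\rho}(N)_\nu(s-N)_\nu T_{\nu,\emptyset}(s)$. Both
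expressions are rational in $s$ and polynomial in $N$. Their top coefficients
in $N$ give $S_{\mu,\rho}=T_{\mu,\rho}$. For large $N$, exactly $\max(e,0)$
factors of the numerator of $T_{\mu,\rho}$ vanish at $s=e$, and exactly
$|\mathcal P\cap\mathcal Q_\rho|$ factors of its denominator.
\end{proof}

\begin{lem}\label{greatest}
Let $e$ be a root of $(s)_{\mu\oplus\rho}$ of multiplicity $d\ge1$. For
$\eta\subseteq\rho$, the function $S_{\mu,\eta}$ has a pole of order at most
$d$ at $e$. Among the $\eta\subseteq\rho$ for which the order is $d$, there is
one which contains all the others.
\end{lem}

\begin{proof}
For an integer $x$ let
$f_\eta(x)=|\mathcal P\cap[x,\infty)|+|\mathcal Q_\eta\cap(-\infty,x)|$. Then
$\eta\subseteq\rho$ is equivalent to $f_\eta\le f_\rho$, and
\[
f_\eta(x+1)-f_\eta(x)=\mathbf 1_{\mathcal Q_\eta}(x)-\mathbf 1_{\mathcal P}(x).
\]
We have $|\mathcal P\cap\mathcal Q_\eta|\le f_\eta(x)$. Equality holds if and
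only if $f_\eta$ is weakly decreasing on $(-\infty,x]$ and weakly increasing on
$[x,\infty)$.

The inequality $\min f_\rho\ge r$ holds if and only if, whenever $i+j=r+1$, the
$i$-th largest element of $\mathcal P$ is at least the $j$-th smallest element
of $\mathcal Q_\rho$. This means that $(\mu\oplus\rho)_r\ge r-e$. Since $d$ is
the number of cells of content $-e$ in $\mu\oplus\rho$, we get
$\min f_\rho=d+\max(e,0)$. Let the minimum be attained at $x_0$. For
$\eta\subseteq\rho$ we have
\[
|\mathcal P\cap\mathcal Q_\eta|\le f_\eta(x_0)\le f_\rho(x_0),
\]
so that the order is at most $d$ by Lemma~\ref{order}. If it equals $d$, then
$f_\eta$ is monotone on either side of $x_0$. Hence $f_\eta\le f^*$, where
\[
f^*(x)=\min_{y\le x}f_\rho(y)\quad(x\le x_0),\qquad
f^*(x)=\min_{y\ge x}f_\rho(y)\quad(x\ge x_0).
\]
Now $f^*(x)=f_\rho(x)$ for large $|x|$, and each increment of $f^*$ is either
zero or equal to that of $f_\rho$. Therefore
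$f^*(x+1)-f^*(x)+\mathbf 1_{\mathcal P}(x)$ is the indicator function of a set
which agrees with $\mathcal Q_\rho$ outside a finite interval, and has as many
elements as $\mathcal Q_\rho$ inside it. This set is $\mathcal Q_{\eta^*}$ for
some partition $\eta^*$, and $f^*=f_{\eta^*}$. So $\eta^*\subseteq\rho$ attains
the order $d$ and contains every other such $\eta$.
\end{proof}

\begin{thm}\label{lowest}
For all matchings $X_1,X_2,X_3$, the fraction \eqref{frac} is in lowest terms.
\end{thm}

\begin{proof}
By cyclic symmetry it suffices to consider the factors of $(m_1)_{\delta^1}$.
Take $a=n_1$, $s=m_1$ and $t=m_3$ as independent variables, so that $n_2=s-a$,
$n_3=t-a$ and $m_2=s+t-2a$. Expand $R$ in descending powers of $a$. Let $e$ be
a root of $(s)_{\delta^1}$ of multiplicity $d$. If $s-e$ divided $P$, then
every coefficient of the expansion would have a pole of order less than $d$ at
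$s=e$. We exhibit a coefficient for which this fails.

As functions of $a$, the entries $M^{1,1}_{i,j}$ and $M^{3,3}_{i,j}$ have
degree $2(i+j+1)$, and all other entries have smaller degree. Hence $V_\nu$ has
degree at most $2\sum_g|\nu^g|$. The coefficient of this power of $a$ is zero
if $\nu^2\ne\emptyset$, and otherwise it is
\[
\frac1{H_{\nu^1}(s)_{\nu^1}}\cdot\frac{(-1)^{|\nu^3|}}{H_{\nu^3}(t)_{\nu^3}}.
\]
In \eqref{cross}, the coefficient of a monomial of degree $j$ has degree at
most $j$ in $a$. By \eqref{diff} and \eqref{values}, the coefficient of
$a^{2\sum_g|\la^g|}$ in $R$ is therefore
\begin{equation}\label{top}
(-1)^{|\la^1|}\sum_{\eta\subseteq(\la^1)'}S_{\la^2,\eta}(s)
\sum_\zeta c^{\la^1}_{\eta',\zeta}\,S_{\zeta,(\la^3)'}(t).
\end{equation}
As $t\to\infty$, the inner sum is asymptotic to a positive constant times
$t^{|\eta|-|\la^1|-|\la^3|}$. Apply Lemma~\ref{greatest} with $\mu=\la^2$ and
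$\rho=(\la^1)'$. Among the terms that contribute to the coefficient of
$(s-e)^{-d}$ in \eqref{top}, exactly one has maximal $|\eta|$. It dominates for
large $t$, so this coefficient is not zero.
\end{proof}

\section{Proof of the formula for one-sided families}\label{soneside}

Fix matchings $X_0,\dots,X_r$ of sizes $k_0,\dots,k_r\ge0$, where $r\ge1$. For
$p_1,\dots,p_r\ge1$ put $N_g=p_1+\dots+p_g$ and $N=N_r$, and consider
\begin{equation}\label{comb}
\pi=\big\langle\cdots\big\langle\nest{X_0}{p_1}X_1\big\rangle_{p_2}
\cdots X_{r-1}\big\rangle_{p_r}X_r.
\end{equation}
Here any number of bundles follow one another, and the matchings separating
them all lie on the same side. Let $\pi_0$ be obtained by replacing each $X_g$
by $\nest{\,}{k_g}$, and let $t_g$ be the gap at the centre of the $g$-th
window. In particular $t_0=N+k_0$. Let $\mathbf a$ be the weakly increasing
sequence in which $t_0$ occurs $t_0$ times, and $t_g$ occurs $k_g$ times for
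$g\ge1$. We write $[l]!=U_0U_1\cdots U_{l-1}$.

\begin{lem}\label{single}
For any $\om$, we have $C_{\mathbf a,\pi_0}=[t_0]!\,[k_1]!\cdots[k_r]!$, and
$C_{\mathbf a,\pi'}=0$ for $\pi'\ne\pi_0$.
\end{lem}

\begin{proof}
The arch of $\pi_0$ opened at $i\le t_0$ contributes $U_{i-1}$. For $g\ge1$,
the arch of size $j$ in window $g$ contributes $U_{k_g-j}$. This gives the
first formula.

Regard the entries of $\mathbf a$ as charges placed in the gaps, and suppose
that $C_{\mathbf a,\pi'}\ne0$. Then an arch of $\pi'$ of size $j$ covers at
least $j$ charges: by induction the arches below it cover at least $j-1$, and
$U_{-1}=0$. In particular, all peaks of $\pi'$ are among the $t_g$. It also
follows that the number of openings to the right of $t_g$ is
$k_{g+1}+\dots+k_r-d_g$ with $d_g\ge0$. Clearly $d_r=0$. Also $d_0=0$, since at
most $t_0$ openings lie to the left of $t_0$.

Between $t_{g-1}$ and $t_g$, the word $\pi'$ consists of
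$k_{g-1}+p_g+d_{g-1}-d_g$ closings followed by $k_g+d_g-d_{g-1}$ openings.
Suppose that $\max_gd_g>0$, and take the least $g$ attaining the maximum. Then
$0<g<r$. Within the stretch from $t_{g-1}$ to $t_{g+1}$, the gap $t_g$ is
preceded by at least $k_g+1$ openings and followed by at least $k_g+1$
closings. So an arch of size $k_g+1$ covers only $k_g$ charges, which is
impossible. Hence all $d_g$ vanish, and $\pi'=\pi_0$.
\end{proof}

\begin{thm}\label{oneside}
There is a rational function $R$, depending only on $X_0,\dots,X_r$, such that
the matching \eqref{comb} satisfies
\[
\FPL(\pi)=R(p_1,\dots,p_r)\prod_{g=1}^{r-1}\binom N{N_g}^{k_g}
\]
for all $p_1,\dots,p_r\ge1$. The denominator of $R$ is a product of factors
$N_g+i$ and $N-N_g+i$, with $1\le g<r$ and integers $i\ge1$.
\end{thm}

\begin{proof}
Use \eqref{int} for the sequence $\mathbf a$, with generic $\om$. If $l$
variables $w_1,\dots,w_l$ belong to the same gap, then we may replace
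$\prod_{i<j}\ka(w_i,w_j)$ by its antisymmetrisation. This has degree less than
$l$ in each variable, and so it is a constant multiple of the Vandermonde
product. The constant is found from the case $n=l$, $\mathbf a=(l,\dots,l)$,
$x=0$ of \eqref{int}, whose right-hand side is $[l]!$. The outcome is that
\[
\prod_{i<j}(w_j-w_i)\,\ka(w_i,w_j)\quad\text{may be replaced by}\quad
\frac{[l]!}{l!}\prod_{i\ne j}(w_i-w_j).
\]
By Lemma~\ref{single}, the factors $[l]!$ cancel from the two sides, after
which we may set $\tau=1$. For the $t_0$ variables at the gap $t_0$, the
non-zero residues lie at the permutations of $x_1,\dots,x_{t_0}$. Taking them,
we obtain
\[
\Psi_{\pi_0}=\prod_{i<j\le t_0}\ka(x_i,x_j)\prod_{t_0<i<j}\ka(x_i,x_j)
\oint\Omega\prod_{g=1}^r\prod_{w\in w^g}
\frac{\prod_{i\le t_0}\ka(x_i,w)}
{\prod_{t_0<i\le t_g}(w-x_i)\prod_{i>t_g}\ka(w,x_i)}\,\frac{dw}{2\pi\mathrm i}.
\]
Here $w^g$ is a set of $k_g$ variables, and $\Omega$ is a polynomial in the
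$w$'s which does not depend on $p_1,\dots,p_r$.

Set the variables outside the windows to zero. The $p_g$ now enter only through
a factor $(1+w)^Nw^{-N_g}$ for each $w\in w^g$, and through factors
$(1+x_i)^{N_g}$. By Lemma~\ref{local}, $\FPL(\pi)$ is a fixed finite linear
combination of Taylor coefficients in the variables of the windows. It is
therefore a finite sum of terms
\[
(\text{polynomial in }p_1,\dots,p_r)\cdot
\prod_{g=1}^r\prod_{l=1}^{k_g}\binom N{N_g+j_{g,l}}
\]
with fixed integers $j_{g,l}$. For $g=r$ the binomial coefficients are
polynomials in $N$. For $g<r$ each of them is $\binom N{N_g}$ times a rational
function with a denominator of the stated kind.
\end{proof}

\section{Proof of the classification}\label{sclass}

By a {\it Zuber expression} in $p=(p_1,\dots,p_r)$ we mean a meromorphic
function of the form
\[
R(p)\,\exp(Q(p))\prod_jG(\ell_j(p))^{\varepsilon_j}.
\]
Here $R$ is a real rational function, $Q$ is a real polynomial of degree at
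most $2$, the product is finite, and the $\varepsilon_j$ are integers. Each
$\ell_j$ is a non-zero linear form with non-negative integer coefficients, plus
a real constant. Since $\Gamma(z)=G(z+1)/G(z)$, this covers factorials as well
as hyperfactorials. A function of positive integers is {\it of Zuber type} if
it agrees with a Zuber expression whenever all its arguments are sufficiently
large.

We need a necessary condition for being of Zuber type, and a second-order
expansion to which it can be applied.

\begin{lem}\label{entire}
{\em(1)} Two Zuber expressions in one variable which agree at all large
integers are equal.

{\em(2)} Let $A(p,q)$ be a positive function of Zuber type which is a
polynomial in either variable when the other one is fixed. Write
$A(p,q)=c_0(q)p^{d(q)}+c_1(q)p^{d(q)-1}+\cdots$ with $c_0(q)\ne0$. Then $c_0$
and $c_1$ agree for large $q$ with Zuber expressions that have no poles in
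$\mathbb C$.
\end{lem}

\begin{proof}
We use Stirling's formula for $G$ in the following form. For $\alpha>0$ and
real $p\to\infty$, the function $\log G(\alpha p+y)$ is a linear combination of
\[
p^2\log p,\quad p^2,\quad p\log p,\quad p,\quad\log p,\quad1,\quad p^{-1},
\]
up to an error $O(p^{-2})$ which is locally uniform in $y\in\mathbb C$. The
coefficients are real polynomials in $y$, all but the last of degree at most
$2$.

(1) We may assume that the expressions are not zero. Let $f$ be their quotient.
The expansion of $\log f(p)$ must vanish, since $f=1$ at large integers. Hence
$f(p)\to1$ for real $p\to\infty$. The function $f(p+2)f(p)/f(p+1)^2$ is
rational, and so it is identically $1$. Thus $f(p+1)/f(p)$ is periodic with
limit $1$, and equals $1$. In turn $f$ is periodic with limit $1$, and equals
$1$.

(2) Let $\widehat A$ be a Zuber expression for $A$. Expanding the factors that
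involve $p$, we get
\[
\widehat A(p,q)=\exp(E(p,q))\,
\big(\widehat c_0(q)+\widehat c_1(q)\,p^{-1}+O(p^{-2})\big),
\]
locally uniformly for $q$ outside a discrete subset of $\mathbb C$. Here
$\widehat c_0\ne0$ and $\widehat c_1$ are Zuber expressions, and $E$ is a
combination of the first five functions above, with coefficients polynomial in
$q$. For a large integer $q$, comparison with the polynomial $A(\cdot,q)$ gives
$E(p,q)=d(q)\log p$ and $\widehat c_i(q)=c_i(q)$.

For a large integer $p$, the function $\widehat A(p,\cdot)$ is a polynomial, by
(1). So $\exp(-E)\widehat A$ is entire in $q$. As $p\to\infty$, it converges to
$\widehat c_0$ uniformly on every circle which avoids the discrete set. By the
maximum principle, $\widehat c_0$ is entire. The same argument applies to
$p\,(\exp(-E)\widehat A-\widehat c_0)$, which converges to $\widehat c_1$.
\end{proof}

For a matching $Y$ with $\la(Y)=\mu$, put
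\[
\beta(Y)=\sum_{v\text{ valley}}o(v)\frac{H_\mu}{H_{\mu^v}}
-\sum_{(i,j)\in\mu}(j-i).
\]
The quotient of hook products telescopes to Kerov's formula \cite{Ker},
\begin{equation}\label{kerov}
\frac{H_\mu}{H_{\mu^v}}=-\frac{\prod_{x\text{ peak}}(v-x)}
{\prod_{v'\ne v\text{ valley}}(v-v')}.
\end{equation}
In the next lemma, the polynomiality and the leading coefficient are Aigner's
theorem \cite{Aig}. For empty $X$, the second coefficient was found by Fonseca
and Nadeau \cite{FN}.

\begin{lem}\label{second}
Let $X$ and $Y$ have sizes $k$ and $l$, and let $\la=\la(X)$, $\mu=\la(Y)$.
Then $\FPL(\nest XpY)$ is a polynomial in $p$, and
\[
\FPL(\nest XpY)=\frac{p^{|\la|+|\mu|}}{H_\la H_\mu}
\Big(1+\frac{l|\la|+k|\mu|+\beta(X)+\beta(Y)}p+O(p^{-2})\Big).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{local} to the windows $X$ and $Y$, with variables $u$ and $y$.
The matching $\pi_0$ is a rotation of a single bundle. As in \eqref{cross},
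Theorem~\ref{qkz}(1) gives
\[
\widetilde F=\prod_i(1+u_i)^{p+l}\prod_j(1+y_j)^{p+k}
\prod_{i,j}\Big(1+\frac{u_iy_j}{1+u_i}\Big)^{-1}
\Big(1+\frac{u_iy_j}{1+y_j}\Big)^{-1}.
\]
The last product is $1$ plus terms of degree at least $2$. It does not involve
$p$, and so it does not affect the two top coefficients. Now use
$\prod_i(1+u_i)^t=\sum_\rho s_\rho(u)\,(t)_{\rho'}/H_\rho$ and \eqref{values}.
\end{proof}

Let $W$ be a matching, drawn in a disc, with $r\ge1$ {\it distinguished}
arches. Let $W(p_1,\dots,p_r)$ be obtained by replacing the $g$-th of them by
$p_g\ge1$ parallel arches. The endpoints of two different arches cut the circle
into four open arcs. Two of these lead from one arch to the other, and we call
them the {\it sides} of the pair. A side is {\it bare} if no arch has both
endpoints in it.

\begin{thm}\label{class}
The function $\FPL(W(p_1,\dots,p_r))$ is of Zuber type if and only if every
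pair of distinguished arches has a bare side. In that case it is given, for all
$p_1,\dots,p_r\ge1$, by a specialisation of Theorem~{\em\ref{three}} or of
Theorem~{\em\ref{oneside}}.
\end{thm}

\begin{proof}
Suppose that every pair has a bare side. The case $r=1$ is covered by
Theorem~\ref{oneside}, so let $r\ge2$. Call a distinguished arch {\it extremal}
if it does not separate two other distinguished arches. There are at least two
extremal arches. There are at most three, since among four of them, taken in
cyclic order, the first and the third would have no bare side.

If there are two, then every other distinguished arch separates them, and so
does every arch with an endpoint on their bare side. After a rotation, the
family has the form \eqref{comb}, with some of the bundle sizes fixed.

If there are three, then each pair of them has one side which contains the
third, and its other side must be bare. Any arch with an endpoint on one of
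these three bare sides joins two different ones, and thus surrounds exactly one
extremal arch. After a rotation, the family has the form treated in
Theorem~\ref{three}, each bundle size being a sum of some of the $p_g$ and a
constant. In both cases the formula is a Zuber expression.

Conversely, suppose that some pair has no bare side, and that the function is
of Zuber type. Give all other parameters large fixed values. Up to rotation, we
are left with a family
\[
\nest Xp\,Y_q,\qquad Y_q=L\,\nest Zq\,L',
\]
where $X$ and $Z$ are matchings, and the words $L$ and $L'$ describe the two
sides. Since neither side is bare, $L$ contains a closing and $L'$ contains an
opening. The count $A(p,q)$ is of Zuber type. By Lemma~\ref{second} and
rotation, it is a polynomial in either variable. We shall show that $c_0$ or
$c_1$ is given by a Zuber expression with a pole, contrary to
Lemma~\ref{entire}.

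Let $\mu=\la(Y_q)$. Its hook lengths are the distances from the closings to the
later openings. Hence
\begin{equation}\label{c0}
c_0(q)=\frac1{H_{\la(X)}H_\mu}=\frac{\text{non-zero constant}}
{\prod_i\Gamma(q+\alpha_i)\prod_i(q+\alpha'_i)\prod_i(2q+\alpha''_i)}
\end{equation}
with integers $\alpha_i,\alpha_i',\alpha''_i$. The factors $2q+\alpha''_i$ are
the distances from the closings in $L$ to the openings in $L'$. The expression
\eqref{c0} has no zero in $\frac12+\mathbb Z$, and it has a pole at
$-\alpha''_i/2$ whenever $\alpha''_i$ is odd.

The number of peaks and valleys of $Y_q$ does not depend on $q\ge1$. Each of
them has a position of the form $\varepsilon q+\text{integer}$, with
$\varepsilon\in\{0,1,2\}$. The first valley $v_-$ has $\varepsilon=0$, and the
last valley $v_+$ has $\varepsilon=2$. Write $v_+-v_-=2q+j$. If $j$ is even,
then the closing before $v_-$ and the opening after $v_+$ have distance
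$2q+j+1$. So \eqref{c0} has a pole, and we are done.

Let $j$ be odd, and put $q_0=-j/2$. The size of $Y_q$, the number $|\mu|$ and
the sum of the contents of $\mu$ are polynomials in $q$. By Lemma~\ref{second},
$c_1/c_0$ is therefore a polynomial plus $\sum_vo(v)H_\mu/H_{\mu^v}$, and this
sum is a rational function by \eqref{kerov}. Let us evaluate the positions at
$q=q_0$. There $v_-$ and $v_+$ take a common integer value. Positions with the
same $\varepsilon$ differ by non-zero constants, and those with $\varepsilon=1$
are the only non-integers. The other valleys with $\varepsilon=0$ are larger
than $v_-$, and the other valleys with $\varepsilon=2$ are smaller than $v_+$.
So no peak coincides with $v_\pm$, and no other two valleys coincide.

Consequently, the quotients \eqref{kerov} for $v_-$ and $v_+$ have simple poles
at $q_0$, with opposite residues, and the remaining quotients are regular. Now
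$o(v_-)$ is a constant integer, while $o(v_+)$ is $q$ plus an integer. These
differ at $q_0$, so the two poles do not cancel. Thus $c_1/c_0$ has a pole at
$q_0$. Since \eqref{c0} does not vanish there, $c_1$ has a pole as well.
\end{proof}

For instance, $\FPL(\nest{\,}a\nest{\,}b\nest{\,}c\nest{\,}d)$ is of Zuber type
as a function of $a$ and $b$, for all fixed $c,d\ge1$. As a function of $a$ and
$c$ it is not of Zuber type for any fixed $b,d\ge1$. In particular, the
determinantal formulae of \cite{DZ,DZZ2} for four and five bundles have no
general evaluation of this kind.

\end{document}
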